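# Non-exotic traversable wormholes in squared trace gravity: the exact range of couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, spherically symmetric wormholes are studied in the theory $f(R,T)=R+\lambda_1T+\lambda_2T^2$ with an anisotropic fluid. For every $\lambda_1$, every $\lambda_2\neq0$ and every throat radius, we construct a smooth traversable wormhole whose matter has compact support and obeys the null, weak and strong energy conditions everywhere. The dominant energy condition can be added if and only if the couplings lie outside the window $-8\pi<\lambda_1\le-6\pi$ and the half line $\lambda_1=-8\pi$, $\lambda_2<0$. In particular, $R+\lambda_2T^2$ gravity has wormholes of positive mass obeying all four conditions, for arbitrarily small $\lambda_2$ of either sign. The construction extends to $R+h(T)$ under two conditions with optimal constants. We also prove that for $\lambda_1>-8\pi$ no wormhole with constant redshift function and decaying matter obeys the null energy condition, which corrects an earlier claim.

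**Keywords:** Traversable wormholes; energy conditions; $f(R,T)$ gravity; Schwarzschild exterior

## I. Introduction

In general relativity (GR), the throat of a static traversable wormhole needs matter that violates the null energy condition (NEC) [1, 2]. Topological censorship extends this obstruction beyond spherical symmetry [3]. In a modified theory, the matter tensor differs from the effective source of Einstein's equations. The matter may then obey the NEC, and perhaps also the weak, strong and dominant conditions (WEC, SEC, DEC). Such a wormhole is most interesting if its matter is localized and gravity has its usual sign at low density.

The $f(R,T)$ theory of Harko et al. [4], where $T$ is the trace of the energy-momentum tensor, has often been used for this purpose. Azizi [5] observed that the matter at a throat can obey the energy conditions. Rosa and Kull [6] obtained all four conditions in the linear model $R+\lambda_1T$. They need $\lambda_1<-8\pi$, which reverses the sign of the gravitational coupling at all densities. Moraes and Sahoo [7] added the squared trace. Their examples have $\lambda_1=-35<-8\pi$ and violate the tangential DEC. Tripathy et al. [8] took $\lambda_1=4\pi$, a constant redshift function and two shape functions, and reported the NEC for both when $-0.44\le p_t/\rho\le-0.37$. Parsaei and Rastgoo [9] derived power law shape functions from linear equations of state, and report that their solutions of positive density obey all energy conditions. Ahmad, Shamir and Althukair [10] built smooth wormholes with exact Schwarzschild exteriors in $R+\lambda_2T^2$ gravity. They stay on the branch where the effective coupling is positive, and the NEC fails at the throat. In the different theory $f(R,T_{\mu\nu}T^{\mu\nu})$, non-exotic interiors have been joined to vacuum by junction conditions [11].

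A negative effective Newton constant is a known way to open a throat [12, 13]. Barceló and Visser [13] proposed to restore its sign with shells of ordinary matter, and Butcher [14] proved that this fails for scalar field sources. Here we show that the sign can be restored smoothly in the squared trace theory, using a finite-thickness version of the thin-shell method [15]. We then decide, for every pair of couplings with $\lambda_2\ne0$, whether a wormhole obeying each energy condition exists, with no assumed shape function or equation of state. Sec. II reduces the field equations to a system that is regular where the coupling vanishes. Sec. III constructs the wormholes. Sec. IV shows that the remaining couplings require exotic matter, and Sec. V gives the conclusions.

## II. Theoretical Framework

Let $f=R+h(T)$, with $h$ smooth and $h(0)=0$. We use signature $(+,-,-,-)$ and the fluid
$$T^\mu{}_\nu=\mathrm{diag}(\rho,-p_r,-p_t,-p_t),\qquad p=\tfrac13(p_r+2p_t),\qquad T=\rho-3p .$$
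The theory is defined by the field equations of Refs. [7, 8], which correspond to the matter Lagrangian $-p$:
$$G_{\mu\nu}=K\,T_{\mu\nu}+\left(h_T\,p+\tfrac12h\right)g_{\mu\nu},\qquad K(T)=8\pi+h_T . \tag{1}$$
Write $K_0=K(0)$ for the coupling in vacuum, and $U(T)=2\pi T+h/2$. In the squared trace theory, $h=\lambda_1T+\lambda_2T^2$, so that
$$K_0=8\pi+\lambda_1,\qquad K=K_0+2\lambda_2T,\qquad U=\tfrac14T(K+K_0-8\pi). \tag{2}$$

In terms of the proper radial distance $l$, the metric is
$$ds^2=N(l)^2dt^2-dl^2-r(l)^2d\Omega^2 .$$
A prime denotes $d/dl$, and the shape function is $b=r(1-r'^2)$. By a *wormhole* we mean a smooth solution on $-\infty<l<\infty$, with $r,N>0$, such that
$$r'\to\pm1,\quad N\to N_\pm>0,\quad rN'\to0,\quad \rho,p_r,p_t\to0\qquad(l\to\pm\infty).$$
Since $N$ is bounded between positive constants, it has no horizon and is geodesically complete.

Put $H=r'/r$ and $A=N'/N$. Then $G^\mu{}_\nu=\mathrm{diag}(E,-P,-Q,-Q)$, where
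$$E=r^{-2}-3H^2-2H',\qquad P=H^2+2HA-r^{-2},\qquad Q=A'+A^2+H'+H^2+HA .$$
We describe the matter by the vector $X=(T,x,y)$, with $x=\rho+p_r$ and $y=\rho+p_t$, so that $\rho=(x+2y+T)/4$. The anisotropy is $d=x-y=p_r-p_t$. Equation (1) is equivalent to
$$E+P=Kx,\qquad E+Q=Ky,\qquad P=\tfrac23Kd+\tfrac{2\pi}{3}(x+2y)-U. \tag{3}$$

Recovering the matter from a given metric requires division by $K$, which is why $K=0$ is excluded in Ref. [10]. We instead prescribe the *profile* $c(l)=(T(l),d(l))$. The last of Eqs. (3) gives
$$X(c,P)=I(T,P)+d\,e(T), \tag{4}$$
where
$$I=(T,w,w),\qquad w=\frac{P+U(T)}{2\pi},\qquad e=\left(0,\ \frac{2\pi-K}{3\pi},\ -\frac{K+\pi}{3\pi}\right).$$
The other two equations become
$$r'=rH,\qquad H'=HA-H^2-\tfrac12Kx,\qquad A'=H^2-A^2-r^{-2}+K\left(y-\tfrac12x\right). \tag{5}$$
With Eq. (4) and $P=H^2+2HA-r^{-2}$, this is a closed system for $(r,H,A)$. It is smooth for $r>0$, including at $K=0$, and each of its solutions solves Eq. (1). It implies
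$$\left(\frac{r'}{N}\right)'=-\frac{rKx}{2N},\qquad P'=-K(Ax+2Hd),\qquad (r^2P)'=r^2(2HQ-KxA). \tag{6}$$

The energy conditions involve $x$, $y$ and the combinations
$$\rho+p_r+2p_t=\tfrac12(x+2y-T),\qquad \rho-p_r=\tfrac12(2y-x+T),\qquad \rho-p_t=\tfrac12(x+T).$$
Thus the NEC, WEC and SEC hold strictly in the open convex cone $\mathcal C_3$, and all four conditions hold strictly in $\mathcal C_4$, where
$$\mathcal C_3=\{x>0,\ y>0,\ |T|<x+2y\},\qquad \mathcal C_4=\mathcal C_3\cap\{T>x-2y,\ T>-x\}.$$
Substitution gives four facts that we shall use repeatedly:
$$\begin{aligned}I\in\mathcal C_3&\iff |T|<3w, & I\in\mathcal C_4&\iff -w<T<3w,\\ e\in\mathcal C_4&\iff K<-4\pi, & -e\in\mathcal C_4&\iff K>2\pi .\end{aligned} \tag{7}$$

The field equations already restrict the possible geometries.

**Proposition 1.** *Suppose that a wormhole obeys the NEC.*

*(a) There is a point at which $K<0$ and $P<0$.*

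*(b) In the squared trace theory with $\lambda_1>-8\pi$, the function $N$ is not constant.*

*Proof.* (a) Let $l_0$ be the largest zero of $r'$. Then $r'/N$ vanishes at $l_0$ and is positive beyond it. By Eq. (6), there are points arbitrarily close to $l_0$ with $Kx<0$, and hence with $K<0$. Also $P(l_0)=-r^{-2}<0$.

(b) Since $K\to K_0>0$ at infinity, part (a) shows that $\lambda_2\ne0$ and that $K$ has a largest zero $l_1$. If $N$ is constant, then
$$Kx=-2r''/r,\qquad Ky=(1-r'^2-rr'')/r^2 .$$
Hence $r'(l_1)^2=1$, and $r''\le0$ for $l>l_1$. As $r'\to1$, this forces $r'\equiv1$ on $[l_1,\infty)$. Beyond $l_1$ we then have $x=y=P=0$, so $U(T)=0$. The zeros of $U$ are isolated and $T\to0$, so $T\equiv0$ there. This contradicts $K(l_1)=0$. ∎

Part (b) excludes the non-exotic ranges reported in Ref. [8]. For both shape functions used there, $K(\rho+p_r)=(r\,db/dr-b)/r^3$ is negative, while $K\to12\pi$ at infinity. The density in that work was found by eliminating $\rho^2$ between two field equations, and the remaining equation was not imposed.

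The decay of the matter is essential here. For $\lambda_1=4\pi$ and $\lambda_2<0$, take $N=1$, $r^2=l^2+r_0^2$, $y=0$ and $x=3T/2$, where $T$ is the positive root of $KT=-4r_0^2/(3r^4)$. This solves Eq. (3) and obeys the NEC, but $T\to6\pi/|\lambda_2|$ at infinity.

## III. Wormhole Solutions and Energy Conditions

We call a wormhole *localized* if it is symmetric under $l\to-l$, has a single throat with $r''(0)>0$, and is exactly vacuum for large $|l|$. Both ends are then Schwarzschild, with the same mass $M$. Define the set of couplings
$$\mathcal W=\{-8\pi<\lambda_1\le-6\pi\}\ \cup\ \{\lambda_1=-8\pi,\ \lambda_2<0\}.$$

**Theorem 1.** *Consider the squared trace theory with $\lambda_2\neq0$, and let $r_0>0$.*

*(i) There is a localized wormhole of throat radius $r_0$ that obeys the NEC, WEC and SEC everywhere.*

*(ii) If $(\lambda_1,\lambda_2)\notin\mathcal W$, it can be chosen to obey the DEC as well.*

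*(iii) If $(\lambda_1,\lambda_2)\in\mathcal W$, no wormhole obeys the DEC.*

*The solutions in (i) and (ii) have $M>0$ whenever $\lambda_1>-8\pi$ or $\lambda_2<0$.*

**Theorem 2.** *Let $h$ be any smooth function with $h(0)=0$, $K_0>2\pi$ and $\inf K<-4\pi$. For every $r_0>0$ there is a localized wormhole of throat radius $r_0$ and positive mass that obeys all four energy conditions. Neither inequality on $K$ can be made non-strict.*

The existence statements are proved in this section, and the negative statements in Sec. IV.

### A. Layered solutions and their smoothing

Let $\mathcal C$ be $\mathcal C_3$ or $\mathcal C_4$. A *layered solution* is a continuous solution of Eq. (5) on an interval $[0,L]$, starting at $(r,H,A)=(r_0,0,0)$. Its profile is constant on each of finitely many layers, and it satisfies the following conditions. All paths are piecewise smooth.

- **(L1)** $H'(0)>0$, $H>0$ on $(0,L]$, and $X\in\mathcal C$ on each closed layer.
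- **(L2)** At each interface, the two values of $c$ are joined by a path on which $X(c,P)\in\mathcal C$, with $P$ held at its interface value.
- **(L3)** $P(L)=0$ and $P'(L)\ne0$. The last value of $c$ is joined to a value $c_*=(T_*,d_*)$ by a path on which $X(c,0)\in\mathcal C$. For some $\varepsilon>0$,
$$X(\phi c_*,P)\in\mathcal C\quad\text{whenever}\quad 0<\phi\le1,\quad |P|\le\varepsilon\phi\bar K(\phi), \tag{8}$$
where $\bar K(\phi)=\max_{0\le s\le\phi}|K(sT_*)|$.

By Eq. (4), condition (8) holds if $\phi^{-1}X(\phi c_*,0)$ stays in a compact subset of $\mathcal C$.

**Lemma.** *A layered solution yields a localized wormhole of throat radius $r_0$, with $X\in\mathcal C$ for $|l|<L'$ and $X=0$ for $|l|\ge L'$. The values of $(r,H,A)$ at $L'$ can be made arbitrarily close to those of the layered solution at $L$.*

*Proof.* Continue the last layer to $L+2\delta$. Take $\delta$ so small that (L1) persists and $P$ is strictly monotone on $[L-2\delta,L+2\delta]$. For $|a-L|\le\delta$ and small $\eta>0$, define a smooth profile as follows.

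1. Replace each jump by its path from (L2), traversed in an interval of length $\eta$.
2. On $[a,a+\eta]$, traverse the path from (L3).
3. On $[a+\eta,a+2\eta]$, set $c=\phi(l)c_*$, with $\phi$ decreasing strictly from 1 to 0.
4. For $l\ge a+2\eta$, set $c=0$.

We choose the parametrizations so that all derivatives vanish at corners and end points.

On $[0,a+2\eta]$ this profile is uniformly bounded, and it differs from the layered one on a set of measure $O(\eta)$. By Gronwall's inequality, the solution of Eq. (5) exists there and is within $O(\eta)$ of the layered solution, uniformly in $a$. For small $\eta$, the continuous function $a\mapsto P(a+2\eta)$ therefore has opposite signs at $a=L\pm\delta$. Choose $a$ to be one of its zeros, and put $L'=a+2\eta$. Then $a\to L$ as $\eta\to0$.

For $l\ge L'$, Eqs. (4) and (6) give $P'=-K_0AP/2\pi$. Hence $P\equiv0$ and $X\equiv0$. Since $H(L')>0$, the solution continues for all larger $l$ as a Schwarzschild exterior.

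On $[0,a+\eta]$, the vector $X$ approaches a compact subset of $\mathcal C$ as $\eta\to0$, so it lies in $\mathcal C$ for small $\eta$. Now fix $l\in[a+\eta,L')$. Since $U(0)=0$ and $\phi$ decreases, Eqs. (4) and (6) give
$$|P'(s)|\le C\,\bar K(\phi(l))\,\big(|P(s)|+\phi(l)\big),\qquad l\le s\le L',$$
with $C$ independent of $\eta$. Integrating backwards from $P(L')=0$ gives $|P(l)|\le C'\eta\,\phi(l)\bar K(\phi(l))$. For small $\eta$, condition (8) shows that $X(l)\in\mathcal C$.

Near $l=0$ the solution is unchanged, and elsewhere $H$ remains positive. Finally, extend $c$ as an even function. System (5) is invariant under $(l,H,A)\to(-l,-H,-A)$, so the even extension of $r$ and $N$ is a smooth solution. ∎

### B. The core and the envelope

Consider a layer with fixed $T$ and large anisotropy $|d|=D$. Take $d=D$ if $K<-4\pi$, and $d=-D$ if $K>2\pi$. In the variable $\tau=Dl$, system (5) reads
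$$\frac{dr}{d\tau}=O(D^{-1}),\qquad \frac{d}{d\tau}(H,A)=\pm\frac{K(K-2\pi)}{6\pi}\,(1,-\sigma)+O(D^{-1}),\qquad \sigma=\frac{K+4\pi}{K-2\pi}. \tag{9}$$
The sign is that of $d$, and the errors are uniform on compact sets of $(r,H,A)$.

As $D\to\infty$, the solution and its first derivative converge, on bounded intervals of $\tau$, to uniform motion along a straight line in the $(H,A)$ plane. Transversal crossings of levels of $H$ or $P$ therefore persist for large $D$. Moreover $P$ stays bounded, so $X/D\to\pm e$. By Eq. (7), $X\in\mathcal C_4$ throughout the layer for large $D$.

Choose values $T_1$ and $T_2$ with
$$-10\pi<K(T_1)<-4\pi,\qquad K(T_2)>2\pi .$$
Their slopes satisfy $0<\sigma_1<\tfrac12$ and $\sigma_2>1$. Let $J$ be a compact interval containing $0$, $T_1$, $T_2$ and the value $T_3$ introduced below, when it is used. Fix
$$P_*>\max_{T\in J}\big(2\pi|T|-U(T)\big)\ge0 . \tag{10}$$
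By Eq. (7), $I(T,P)\in\mathcal C_4$ for all $T\in J$ and $P\ge P_*$.

*The core* has profile $(T_1,D)$ and starts at the throat. Here $H'>0$, and in the limit
$$A=-\sigma_1H,\qquad P=(1-2\sigma_1)H^2-r_0^{-2}. \tag{11}$$
We end it at a value $H=H_1$ so large that $P>P_*$.

*The sign of $K$ changes* at this interface, along the path
$$(T_1,D)\to(T_1,0)\to(T_2,0)\to(T_2,-D).$$
On this path $I\in\mathcal C_4$, and $d\,e$ is either zero or in $\mathcal C_4$. Hence (L2) holds. This is the central step: a large radial pressure allows the trace to cross $K=0$ without violating any energy condition.

*The envelope* has profile $(T_2,-D)$. Here $H$ decreases, and in the limit
$$A=(\sigma_2-\sigma_1)H_1-\sigma_2H,\qquad P+r_0^{-2}=2(\sigma_2-\sigma_1)H_1H-(2\sigma_2-1)H^2 . \tag{12}$$
The last expression is strictly concave in $H$. It vanishes at $H=0$ and equals $(1-2\sigma_1)H_1^2$ at $H=H_1$. Thus $P$ crosses any chosen level $P_2\in[0,P_*]$ transversally, at a unique $H_2\in(0,H_1)$. We end the envelope at this crossing. Comparison with the chord gives
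$$H_2\le\frac{P_2+r_0^{-2}}{(1-2\sigma_1)H_1}.$$
The final value $A_2$ of $A$ therefore tends to $+\infty$ as $H_1\to\infty$.

The parameters are chosen in the order $T_j$, $P_*$, $H_1$, $D$, $\eta$. At the outer boundary of the matter $P=0$, so the mass is
$$2M=r(1-r^2H^2)=2r^3HA . \tag{13}$$
It has the sign of $A$ there.

### C. Case-I: $K_0>2\pi$

Let $h$ be as in Theorem 2. A suitable $T_1$ exists by continuity of $K$. Take $T_2=0$, $P_2=0$ and $c_*=(0,-D)$. Then
$$\phi^{-1}X(\phi c_*,0)=-D\,e(0)\in\mathcal C_4,$$
so (L3) holds. For large $H_1$ we have $A_2>0$, and the Lemma gives a wormhole with $M>0$ obeying all four conditions.

This proves the existence statement of Theorem 2. In the squared trace theory with $\lambda_2\neq0$, the function $K$ takes all real values. Hence it also proves Theorem 1 for $\lambda_1>-6\pi$.

### D. Case-II: $0<K_0\le2\pi$, or $K_0\le0$ with $\lambda_2<0$

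From now on $h$ is quadratic, with $\lambda_2\neq0$. In this case the envelope cannot have $T_2=0$, so we add an isotropic third layer. For $T<0$, Eq. (2) gives
$$I(T,0)=|T|\,(-1,\nu,\nu),\qquad \nu=1-\frac{K+K_0}{8\pi}. \tag{14}$$
This vector lies in $\mathcal C_3$ if $\nu>1/3$, and in $\mathcal C_4$ if $\nu>1$. We choose $T_3<0$ with $K_3=K(T_3)>0$ as follows.

- If $(\lambda_1,\lambda_2)\in\mathcal W$, take $|T_3|$ small. Since $2K_0\le4\pi<16\pi/3$, we have $\nu>1/3$ on $[T_3,0]$. Put $\mathcal C=\mathcal C_3$.
- If $K_0<0$ and $\lambda_2<0$, take $K_3=-K_0/2$. Then $K+K_0\le K_0/2<0$, so $\nu>1$ on $[T_3,0]$. Put $\mathcal C=\mathcal C_4$.

In both cases $U_3=U(T_3)>0$, and $c_*=(T_3,0)$ satisfies condition (8).

End the envelope at $P_2=P_*$. The path $(T_2,-D)\to(T_2,0)\to(T_3,0)$ satisfies (L2) by Eq. (10). In the third layer $c=(T_3,0)$, and $X=I(T_3,P)\in\mathcal C$ as long as $P\ge0$. It remains to show that $P$ reaches zero.

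By Eq. (6),
$$P'=-\frac{K_3}{2\pi}A\,(P+U_3),$$
so $(P+U_3)N^{K_3/2\pi}$ is constant. Thus $P$ vanishes exactly when $N$ has grown by the factor
$$q=(1+P_*/U_3)^{2\pi/K_3},$$
which does not depend on $H_1$ or $D$. Choose $H_1$, and then $D$, so large that $A_2>q^2/r_0$.

Consider the maximal interval of the third layer on which $P>0$ and $A>1/r_0$. On it $P$ decreases, and $H(H+2A)=P+r^{-2}>0$. Hence $H$ stays positive, $r\ge r_0$, and $H^2\le P_*+r_0^{-2}$. Equation (5) then shows that $A'$ is bounded above and that
$$A'\ge-A^2-r_0^{-2}\ge-2A^2 .$$
So $AN^2$ does not decrease, and $A\ge A_2/q^2>1/r_0$. The interval has length at most $r_0\ln q$, and all variables remain bounded on it.

The interval must therefore end at a point with $P=0$, where $P'<0$, $H>0$ and $A>0$. Conditions (L1)–(L3) hold, and the Lemma gives the required wormhole with $M>0$.

### E. Case-III: $K_0\le0$ with $\lambda_2>0$

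Only the core is needed. By Eq. (11), $P$ crosses zero transversally, and we end the layer there. Choose $T_3<0$ with $K(T_3)<-4\pi$, and follow the path
$$(T_1,D)\to(T_3,D)\to(T_3,0)=c_* .$$
On the first leg $K<-4\pi$, so $X\in\mathcal C_4$ for large $D$. On the second leg, $I(T_3,0)\in\mathcal C_4$ by Eq. (14), and $e\in\mathcal C_4$.

For $T=\phi T_3$ we have $K<K_0\le0$, so $|K+K_0|\ge|K|=\bar K(\phi)>0$. Therefore
$$2\pi(w-|T|)=P+\tfrac14|T|\,|K+K_0|\ \ge\ P+\tfrac14|T_3|\,\phi\bar K(\phi).$$
By Eq. (7), condition (8) holds with $\varepsilon=|T_3|/8$. The Lemma gives a wormhole obeying all four conditions. Its mass is negative, since $A<0$.

The three cases cover all couplings, so parts (i) and (ii) of Theorem 1 are proved.

### F. Two examples

Put $z_1=r_0H_1$. When the envelope ends at $P=0$, Eqs. (12) and (13) show that $2M/r_0\to1-z^2$ as $\eta\to0$ and then $D\to\infty$. Here $z$ is the smaller root of
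$$(2\sigma_2-1)z^2-2(\sigma_2-\sigma_1)z_1z+1=0 . \tag{15}$$

*The theory $R+\lambda_2T^2$.* This theory reduces to GR when the stresses are small compared with $1/|\lambda_2|$. Take $T_1=-7\pi/\lambda_2$ and $T_2=0$, so that $K(T_1)=-6\pi$, $\sigma_1=1/4$ and $\sigma_2=2$. For large $D$, the ratios $(p_r/\rho,\,p_t/\rho)$ tend to $(7/9,\,1/9)$ in the core and to $(0,\,1/2)$ in the envelope.

Condition (10) holds with $P_*=25\pi^2/|\lambda_2|$. If $r_0<\sqrt{|\lambda_2|}/(5\pi)$, we may take $z_1=2$. Then $z=(7-\sqrt{37})/6$ and $M\approx0.488\,r_0$. Larger throats are obtained by increasing $z_1$.

*The coupling $\lambda_1=4\pi$ of Ref. [8], with $\lambda_2<0$.* Here the sign of $K$ can be changed at any $P>0$. Let $T_c=6\pi/|\lambda_2|$ be the zero of $K$. For $0\le T\le T_c$ we have $w>T/2$, so $I\in\mathcal C_4$. For $T\ge T_c$ and $d=T$, Eq. (4) gives
$$X=T\left(1,\tfrac76,\tfrac16\right)+\left(\frac{P}{2\pi}+\frac{5|K|T}{24\pi}\right)(0,1,1)\in\mathcal C_4 .$$
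By convexity and Eq. (7), for large $D$ the path
$$(T_1,D)\to(T_1,T_1)\to(T_c,T_c)\to(T_c,0)\to(0,0)\to(0,-D)\to(T_2,-D)$$
satisfies (L2) for any $T_2$ with $K(T_2)>2\pi$. Its last leg, reversed and taken at $P=0$, gives (L3) with $c_*=(0,-D)$.

The only restrictions are now $0<\sigma_1<1/2$, $\sigma_2>1$ and $(1-2\sigma_1)z_1^2>1$, and they define a connected set. The root $z$ tends to $0$ as $z_1\to\infty$, and to $1$ as $(\sigma_1,\sigma_2,z_1)\to(0,1,1)$. Hence, for every $r_0$, all four energy conditions can be met with a mass arbitrarily close to any given value in $(0,r_0/2)$.

## IV. Exotic Matter Content of the Wormholes

### A. The excluded couplings

Let $(\lambda_1,\lambda_2)\in\mathcal W$. We first show that there is a constant $\gamma>0$ such that every state of sufficiently small density obeying the DEC satisfies
$$P\ge\gamma|Kx|,\qquad Q\ge\gamma|Kx|,\qquad Q>0\ \text{ unless }\rho=0 . \tag{16}$$
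Put $u=\rho-p_r$, $v=\rho-p_t$ and $S=u+2v$. The DEC states that $0\le u,v\le2\rho$. Also $T=S-2\rho$. Equations (2) and (3) give
$$P=\tfrac{4\pi}{3}S+\tfrac23K(v-u)-\tfrac14(K+K_0)T,\qquad Q=P-K(v-u). \tag{17}$$

Suppose first that $0<K_0\le2\pi$. Replacing $K$ by $K_0$ in Eq. (17) gives linear functions $P_L$ and $Q_L$, which differ from $P$ and $Q$ by $O(\rho|T|)$. Table I lists their values at the corners of the square allowed by the DEC.

**Table I.** Values at the extreme DEC states, for $\rho=1$.

| $(p_r,p_t)$ | $x+\lvert T\rvert$ | $P_L$ | $Q_L$ |
|---|---|---|---|
| $(1,1)$ | 4 | $K_0$ | $K_0$ |
| $(1,-1)$ | 4 | $(16\pi+K_0)/3$ | $(16\pi-5K_0)/3$ |
| $(-1,1)$ | 0 | $4(2\pi-K_0)/3$ | $(8\pi+2K_0)/3$ |
| $(-1,-1)$ | 4 | $8\pi-2K_0$ | $8\pi-2K_0$ |

At every corner, $P_L\ge K_0(x+|T|)/4$ and $Q_L\ge K_0\rho$. Since $x+|T|$ is convex, both inequalities hold on the whole square. For small $\rho$ it follows that $P\ge K_0(x+|T|)/8$ and $Q\ge K_0\rho/2$. With $x\le2\rho$, this proves Eq. (16).

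Suppose next that $K_0=0$ and $\lambda_2<0$. For small $\rho$ we have $|K|\le\pi/2$. Using $|u-v|\le S$ and $x\le2\rho\le S+|T|$, we find
$$P,\,Q\ \ge\ \pi S+\tfrac12|\lambda_2|T^2,\qquad |Kx|\le\tfrac{\pi}{2}S+2|\lambda_2|T^2 .$$
So Eq. (16) holds again.

Now assume that a wormhole obeys the DEC. For large $l$, Eq. (16) applies, $H>0$ and $A/H\to0$. Equation (6) then gives
$$(r^2P)'\ge r^2HQ\ge0 .$$
But $r^2P$ is nonnegative, and $r^2P=r'^2-1+2rr'N'/N\to0$. Hence $P=Q=0$, and so $\rho=0$, for all large $l$.

Let $(l_*,\infty)$ be the maximal vacuum interval. On it $r'/N=1/N_+$. If $l_*$ were finite, then $H>0$ and Eq. (16) would hold just to its left. There we would have
$$(r^2P)'\ge-\gamma^{-1}|A|\,r^2P,\qquad P\ge0,\qquad P(l_*)=0 .$$
Gronwall's inequality gives $P=0$ on a left neighbourhood of $l_*$. Equation (16) then gives $Kx=0$, and Eq. (6) gives $Q=0$. So $\rho=0$ there, contrary to maximality.

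The solution is therefore vacuum everywhere, with $r'>0$. This contradicts $r'\to-1$ at the second end, and proves part (iii) of Theorem 1. The argument uses no symmetry between the ends and does not assume finite mass. ∎

### B. Optimality of the constants in Theorem 2

The squared trace theory with $\lambda_1=-6\pi$ has $K_0=2\pi$ and $\inf K=-\infty$. By Sec. IV A it has no wormhole obeying the DEC. So the first inequality must be strict.

For the second, let $h_T$ be a narrow negative bump of depth $12\pi$, supported near some negative value of $T$. Then $K_0=8\pi$ and $\min K=-4\pi$. If the bump is narrow enough, $T<0$ and $U<0$ wherever $K<0$. At such a point the DEC gives $0\le x\le2y$. The expression
$$P+U=\tfrac23\left[(K+\pi)x+(2\pi-K)y\right]$$
is nonnegative at $x=0$ and at $x=2y$, and hence in between. Thus $P>0$ wherever $K<0$, and Proposition 1(a) excludes any wormhole obeying the DEC. ∎

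### C. The amount of exotic matter

The usual measure of exotic matter is the volume integral of $\rho+p_r$ [16]. For the solutions of Sec. III its integrand is nonnegative everywhere, and the integral is finite and positive. On the other hand, Eq. (6) with $N_\pm=1$ gives
$$\int_{-\infty}^{\infty}K\,(\rho+p_r)\,\frac rN\,dl=-4 .$$
The effective source thus violates the NEC, as any wormhole geometry requires, and it does so only through the sign of $K$.

If $K_0>0$, the trace must reach $|T|=K_0/(2|\lambda_2|)$. The DEC gives $|T|\le4\rho$, so $\max\rho\ge K_0/(8|\lambda_2|)$. The required density diverges as $\lambda_2\to0$, which reconciles Theorem 1 with the absence of such wormholes in GR.

## V. Summary and Conclusion

We have determined the couplings for which the squared trace theory has static, spherically symmetric, non-exotic wormholes with decaying matter. Table II collects the result. In every allowed case, a smooth solution with compactly supported matter exists for each throat radius.

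**Table II.** Existence (✓) or non-existence (×) of wormholes for $\lambda_2\neq0$.

| Couplings | NEC, WEC, SEC | All four conditions | Mass of the constructed solution |
|---|---|---|---|
| $\lambda_1>-6\pi$ | ✓ | ✓ | positive |
| $-8\pi<\lambda_1\le-6\pi$ | ✓ | × | positive |
| $\lambda_1=-8\pi$, $\lambda_2<0$ | ✓ | × | positive |
| $\lambda_1<-8\pi$, $\lambda_2<0$ | ✓ | ✓ | positive |
| $\lambda_1\le-8\pi$, $\lambda_2>0$ | ✓ | ✓ | negative |

The first row contains the coupling of Ref. [8], as well as theories that reduce to GR at low density. Gravity there has its usual sign in vacuum, and the effective coupling passes smoothly through zero inside the matter. A non-constant redshift function is then necessary.

These are existence results for Eq. (1), with the energy conditions imposed on $T_{\mu\nu}$ as in Refs. [6–8]. Whether $h(T)$ should instead be regarded as part of the matter has been debated [17]. We have not derived the fluid from a microscopic model, bounded the tidal forces or proved stability. By Proposition 1, every non-exotic wormhole has a region of negative effective coupling, so its dynamical stability is the main open question.
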